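\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\begin{abstract}
We determine the ideal of symmetric polynomials in $n$ points of the plane
which vanish when $k+1$ of the points coincide. It is spanned by symmetrized
products of $k$ pairs of alternating polynomials, and its bigraded character
is a two-variable extension of the Andrews-Gordon sum. This contains the
theorem of Feigin and Stoyanovsky for points on a line and the case $k=1$,
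which follows from Haiman's work. The spanning theorem holds on every smooth
surface. We use it to describe the forms with given multiplicity along a
projective surface, and to find the classical limit of the ideal of
Koornwinder-Macdonald difference operators whose values satisfy the wheel
condition at $t^{k+1}q=1$.
\end{abstract}

\title[The Wheel Condition in Dimension Two]
{Zeros of Symmetric Polynomials on a Surface and the Wheel Condition
in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix an integer $k\geq1$. A symmetric polynomial is said to satisfy the wheel
condition at $t^{k+1}q^{r-1}=1$ if it vanishes whenever
\[
x_{i+1}=tq^{s_i}x_i\quad(1\leq i\leq k),\qquad s_i\geq0,\quad
s_1+\cdots+s_k\leq r-1 .
\]
Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} found a basis of such polynomials
among the Macdonald polynomials. Kasatani \cite{Ka1} did the same in type
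$(BC)_n$ with the Koornwinder-Macdonald polynomials. Both papers bound the
dimension by a technique of Feigin and Stoyanovsky, who treated the basic case
$r=2$, $t=1$. We write $(q)_m=(1-q)\cdots(1-q^m)$.

\begin{thm}[\cite{FS}]\label{thm:old}
The space of symmetric polynomials in $y_1,\ldots,y_n$ which vanish for
$y_1=\cdots=y_{k+1}$ has the character
\[
\sum_{\substack{N_1\geq\cdots\geq N_k\geq N_{k+1}=0\\ N_1+\cdots+N_k=n}}\
\prod_{a=1}^k\frac{q^{N_a(N_a-1)}}{(q)_{N_a-N_{a+1}}}.
\]
\end{thm}

This is the sum in the Andrews-Gordon identities \cite{An}. By a theorem of
Li and Li \cite{LL}, the same space is spanned by symmetrized multiples of
products of $k$ Vandermonde determinants in disjoint sets of variables.

In all these results a point has one coordinate. The difference operators
which act on the wheel ideals have two, a position and a shift, and their
classical limits are functions of $n$ points on a surface. This leads to the
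problem of extending Theorem \ref{thm:old} from the line to the plane.

Let $z_i=(x_i,y_i)$, and let $\SG_n$ permute $z_1,\ldots,z_n$. We set
\[
\Lambda_n=\C[x_1,y_1,\ldots,x_n,y_n]^{\SG_n},\qquad
J^{(k)}_n=\{f\in\Lambda_n\ ;\ f=0\text{ if }z_1=\cdots=z_{k+1}\},
\]
with $J^{(k)}_n=\Lambda_n$ for $n\leq k$. In the character $\ch J^{(k)}_n$,
the variables $q_1$ and $q_2$ count the degrees in $x$ and in $y$.

Haiman \cite[Corollary 3.8.3]{Ha} proved that the ideal of the pairwise
diagonals in $(\C^2)^n$ is generated by the alternating polynomials.
Therefore $J^{(1)}_n$ is spanned by products of two alternating polynomials.
For $k\geq2$ we know of no earlier description of $J^{(k)}_n$ or of its
character for general $n$. The dual problem, on the differential ideal
generated by a $(k+1)$-st power with two derivations, was studied by Ait El
Manssour and Sattelberger \cite{AS}, who obtained results for narrow
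truncations. We solve the problem for all $k$ and $n$.

\begin{thm}\label{thm:main}
{\rm(i)} The space $J^{(k)}_n$ is spanned by the symmetrizations of the products
\[
\prod_{l=1}^k f_l(z_{S_l})\,g_l(z_{S_l}).
\]
Here $S_1,\ldots,S_k$ are disjoint, possibly empty, sets with union
$\{1,\ldots,n\}$, and $f_l,g_l$ are alternating polynomials in the points
$z_i$, $i\in S_l$.

{\rm(ii)} We have
\begin{equation}\label{char}
\sum_{n\geq0}u^n\ch J^{(k)}_n=\sum_{N}\ \prod_{j\geq0}\prod_{a=1}^k
\frac{(uq_1^{\,j})^{N_{j,a}}\ q_2^{\,N_{j,a}(N_{j,a}-1+N_{j+1,k+1-a})}}
{(q_2)_{N_{j,a}-N_{j,a+1}}}.
\end{equation}
The sum is over the arrays of integers
$N_{j,1}\geq\cdots\geq N_{j,k}\geq N_{j,k+1}=0$ $(j\geq0)$ with finitely many
non-zero entries.
\end{thm}

Setting $q_1=0$ gives Theorem \ref{thm:old}. The theorem also shows that the
right hand side of (\ref{char}) is symmetric in $q_1$ and $q_2$, which is not
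visible from its form.

Part (i) is local, and we extend it to every smooth surface. Two consequences
are the following. The first is a version for surfaces of the description of
symbolic powers by products of minors, due to De Concini, Eisenbud and Procesi
for generic matrices \cite{DEP} and to Conca for Hankel matrices \cite{Co}.

\begin{thm}\label{thm:proj}
Let $S$ be a smooth complex projective surface, $M$ an ample line bundle on
$S$, and $n>k$. For all sufficiently large $d$ the following holds. Embed $S$
by $M^{2d}$, let $(s_i)$ be a basis of $H^0(S,M^d)$, and regard $(s_is_j)$ as a
matrix of linear forms. A form of degree $n$ has multiplicity at least $n-k$ at
every point of $S$ if and only if it is a linear combination of products of at
most $k$ minors of this matrix.
\end{thm}

The second concerns the setting of \cite{Ka1}. Let $U$ be the spherical double
affine Hecke algebra of type $(C^\vee_n,C_n)$ over $\C[[\hbar]]$, with
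$t=e^\hbar$, $t^{k+1}q=1$, and generic remaining parameters. It is an algebra
of difference operators on symmetric Laurent polynomials of type $(BC)_n$, and
$U/\hbar U$ is the ring of symmetric functions of $n$ points on a smooth affine
cubic surface $X$. The definitions are recalled in Section 6.

\begin{thm}\label{thm:daha}
Let $n>k$, and let $\JJ\subset U$ be the ideal of operators $D$ such that $Df$
satisfies the wheel condition for every $f$. The image of $\JJ$ in $U/\hbar U$
is the ideal of all symmetric functions on $X^n$ which vanish when $k+1$ points
coincide. Hence $U/\JJ$ is a flat deformation of the coordinate ring of the
reduced $(k+1)$-fold diagonal in $\Sym^nX$.
\end{thm}

We now describe the proof of Theorem \ref{thm:main}. On the line, one filters
the ideal by restricting to loci where the points form clusters, and each
graded piece is a principal ideal. In the plane the diagonals have codimension
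two, and this is no longer true. We therefore apply two filtrations in turn.

First we take the leading coefficient with respect to $x$. It is a polynomial
in $y$, and we call the exponent of $x_i$ the color of $y_i$. The leading
coefficient vanishes when $k+1$ variables of two consecutive colors coincide.
Next we filter these colored polynomials by clusters of a single color, and
obtain an upper estimate by principal ideals. To attain the estimate, we place
a cluster of size $a$ in the first $a$ sets $S_l$ if its color is even, and in
the last $a$ sets if its color is odd. Finally we lift the resulting
polynomials in $y$ to products of alternating polynomials.

The cluster filtration comes from \cite{FS}. Its form for two colors, with the
exponents $\max(a+b-k,0)$, is due to Feigin, Jimbo, Miwa, Mukhin and Takeyama
\cite{FJMMT}. Leading terms of products of alternating polynomials, as in
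Lemma \ref{lem:lift} below, were used by Cavey \cite{Ca} and by Gorsky, Kivinen
and Oblomkov \cite{GKO}. Our proof of Theorem \ref{thm:main} is self-contained
and does not use Hilbert schemes. It covers the case $r=2$ of the wheel
condition only. We do not treat $r>2$, non-symmetric polynomials, or varieties
of dimension three or more.

\section{Properties of alternating polynomials}

Let $B_n\subset\Lambda_n$ be the span of the products of two alternating
polynomials in $z_1,\ldots,z_n$. In particular $B_0=\C$ and
$B_1=\C[x_1,y_1]$. The shuffle product of $f\in\Lambda_m$ and
$g\in\Lambda_{n-m}$ is
\[
f*g=\sum_{S\subset\{1,\ldots,n\},\ |S|=m}f(z_S)\,g(z_{S^c})\ \in\Lambda_n .
\]
It is commutative and associative.

Let $\pi_n$ be the set of sequences
$\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$. We write $\mu\leq\lambda$
for the dominance order, which compares sequences with the same sum. For
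$f\in\Lambda_n$ and $\lambda\in\pi_n$, let $f_\lambda(y)$ be the coefficient of
$x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ in $f$. These coefficients
determine $f$. We say that $f$ is \emph{dominated} by $\lambda$ if $f_\mu=0$
unless $\mu\leq\lambda$.

\begin{defn}
For $\lambda\in\pi_n$, the \emph{color} of the variable $y_i$ is $\lambda_i$.
We denote by $C_\lambda$ the ring of polynomials in $y_1,\ldots,y_n$ which are
symmetric in the variables of each color.
\end{defn}

Thus $f_\lambda\in C_\lambda$. Let $\lambda\cup\mu$ be the sequence formed by
the parts of $\lambda$ and $\mu$ together, including the zeros. For
$g\in C_\lambda$ and $h\in C_\mu$ we define
\[
g*h=\sum_S g(y_S)\,h(y_{S^c})\ \in C_{\lambda\cup\mu},
\]
where $S$ runs over the sets of variables whose colors form $\lambda$.

\begin{lem}\label{lem:shuffle}
If $f$ and $g$ are dominated by $\lambda$ and $\mu$, then $f*g$ is dominated by
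$\lambda\cup\mu$, and $(f*g)_{\lambda\cup\mu}=f_\lambda*g_\mu$.
\end{lem}

\begin{proof}
For sequences with the same sum, $\alpha\leq\lambda$ holds if and only if
$\sum\phi(\alpha_i)\leq\sum\phi(\lambda_i)$ for all convex functions $\phi$.
If $\alpha<\lambda$, the inequality is strict for $\phi(x)=x^2$. Hence
$\alpha\leq\lambda$ and $\beta\leq\mu$ imply
$\alpha\cup\beta\leq\lambda\cup\mu$, with equality only for $\alpha=\lambda$
and $\beta=\mu$. Both assertions follow.
\end{proof}

We write $m_+=\max(m,0)$ and put
\[
D_\lambda=\prod_{i<i'}(y_i-y_{i'})^{(2-\lambda_i+\lambda_{i'})_+}\ \in C_\lambda .
\]
It has a double zero for each pair of variables of the same color, and a simple
zero for each pair of consecutive colors.

\begin{lem}\label{lem:lift}
For every $h\in C_\lambda$ there is $f\in B_n$, dominated by $\lambda$, with
$f_\lambda=D_\lambda h$.
\end{lem}

\begin{proof}
Define $\alpha,\beta\in\pi_n$ by $\alpha_i=\lfloor\lambda_i/2\rfloor$ and
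$\beta_i=\lceil\lambda_i/2\rceil$, so that $\alpha+\beta=\lambda$. Let
$V_\alpha$ be the product of $y_i-y_{i'}$ over all $i<i'$ with
$\alpha_i=\alpha_{i'}$, and define $V_\beta$ in the same way. Two equal colors
have the same image in both $\alpha$ and $\beta$. Two consecutive colors have
the same image in exactly one of them, and other pairs in neither. Hence
$V_\alpha V_\beta=D_\lambda$.

For $h'\in C_\alpha$ and $h''\in C_\beta$, consider
\[
f=\Alt(x^\alpha V_\alpha h')\cdot\Alt(x^\beta V_\beta h'')\in B_n,
\qquad \Alt=\sum_{w\in\SG_n}\operatorname{sgn}(w)\,w .
\]
The exponents of $x$ in $f$ have the form $w\alpha+w'\beta$. The sum of any $i$
entries of such a vector is at most $\lambda_1+\cdots+\lambda_i$, so $f$ is
dominated by $\lambda$. Comparing partial sums, we see that
$w\alpha+w'\beta=\lambda$ only if $w\alpha=\alpha$ and $w'\beta=\beta$. The
polynomial $V_\alpha h'$ is alternating for the stabilizer of $\alpha$, and
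similarly for $\beta$. Therefore $f_\lambda$ is a positive multiple of
$D_\lambda h'h''$.

It remains to show that the products $h'h''$ span $C_\lambda$. Their span is
the algebra generated by $C_\alpha$ and $C_\beta$. Let $p_s^{(j)}$ be the
$s$-th power sum of the variables of color $j$. The algebra contains
$p_s^{(0)}$ and all the sums $p_s^{(j)}+p_s^{(j+1)}$. Hence it contains every
$p_s^{(j)}$, and these generate $C_\lambda$.
\end{proof}

\section{The spaces $I^{(k)}_n$ and $J^{(k)}_n$}

Let $I^{(k)}_n$ be the span of the shuffle products
\[
f_1*\cdots*f_k,\qquad f_l\in B_{\nu_l},\quad \nu_1+\cdots+\nu_k=n .
\]
Theorem \ref{thm:main}(i) states that $I^{(k)}_n=J^{(k)}_n$. If $k+1$ points
coincide, then in each term of a shuffle product two of them belong to the same
factor, and this factor vanishes. Hence
\begin{equation}\label{easy}
I^{(k)}_n\subset J^{(k)}_n .
\end{equation}
We compare the two spaces through their leading coefficients.

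\begin{defn}
Let $K_\lambda$ be the space of $g\in C_\lambda$ such that, for every $j$, $g$
vanishes whenever $k+1$ variables with colors in $\{j,j+1\}$ coincide. Let
$L_\lambda$ be the span of the products
\[
g_1*\cdots*g_k,\qquad g_l\in D_{\lambda^{(l)}}C_{\lambda^{(l)}},\quad
\lambda^{(1)}\cup\cdots\cup\lambda^{(k)}=\lambda .
\]
\end{defn}

The argument for (\ref{easy}) also gives $L_\lambda\subset K_\lambda$.

\begin{prop}\label{prop:lead}
{\rm(i)} Let $f\in J^{(k)}_n$, and assume that $f_\mu=0$ for all $\mu>\lambda$.
Then $f_\lambda\in K_\lambda$.

{\rm(ii)} For every $g\in L_\lambda$ there is $f\in I^{(k)}_n$, dominated by
$\lambda$, with $f_\lambda=g$.
\end{prop}

\begin{proof}
The space $J^{(k)}_n$ is graded, so in (i) we may assume that $f$ is
homogeneous of degree $|\lambda|$ in $x$. Let $S$ be a set of $k+1$ indices
whose colors lie in $\{j,j+1\}$, and let $\lambda_S$ be the sequence of these
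colors. Take the coefficient of $\prod_{i\notin S}x_i^{\lambda_i}$ in $f$, and
set $y_i=w$ for all $i\in S$. The result $F$ is a symmetric polynomial of
degree $|\lambda_S|$ in the variables $x_i$, $i\in S$. It vanishes when these
variables are equal.

The parts of $\lambda_S$ differ by at most one. Hence every other
$\rho\in\pi_{k+1}$ with the same sum satisfies $\rho>\lambda_S$. Replacing
$\lambda_S$ by $\rho$ in $\lambda$ gives a sequence $\mu>\lambda$, so the
monomial $x^\rho$ does not occur in $F$. Therefore
\[
F=f_\lambda|_{y_i=w\ (i\in S)}\cdot m_{\lambda_S}(x_S),
\]
where $m_{\lambda_S}$ is the monomial symmetric polynomial. Setting $x_i=1$ for
$i\in S$ proves (i).

Part (ii) follows from Lemmas \ref{lem:shuffle} and \ref{lem:lift}.
\end{proof}

\section{Estimate of the leading coefficients}

In this section we fix $\lambda$, prove that $K_\lambda=L_\lambda$, and compute
the character of this space.

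A \emph{cluster type} is a sequence $\gamma=(\gamma^0,\gamma^1,\ldots)$ of
partitions, where $|\gamma^j|$ is the number of variables of color $j$. Divide
the variables of color $j$ into sets whose sizes are the parts of $\gamma^j$.
We call these sets clusters. To each cluster $c$ we attach a variable $w_c$,
and we denote its size by $|c|$. Let $\varphi_\gamma$ be the substitution which
sets all the variables in $c$ equal to $w_c$. It maps $C_\lambda$ into the ring
$P_\gamma$ of polynomials in the $w_c$ which are symmetric in the clusters of
each given color and size.

We write $\delta\succ\gamma$ if, at the first $j$ with
$\delta^j\neq\gamma^j$, the partition $\delta^j$ is lexicographically greater
than $\gamma^j$. This is a total order. Put
\[
\Gamma_\gamma=\{g\in K_\lambda\ ;\ \varphi_\delta(g)=0
\text{ for all }\delta\succ\gamma\}.
\]
For the smallest type, all clusters have size one and $\varphi_\gamma$ is
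injective. Hence the spaces $\Gamma_\gamma$ form a finite filtration of
$K_\lambda$ whose graded pieces are the spaces
$\varphi_\gamma(\Gamma_\gamma)$. If $\gamma$ has a part greater than $k$, the
piece is zero. From now on we assume that all parts of $\gamma$ are at most
$k$. Define
\[
\Delta_\gamma=\prod_{\{c,c'\}}(w_c-w_{c'})^{2\min(|c|,|c'|)}
\prod_{(c,c')}(w_c-w_{c'})^{(|c|+|c'|-k)_+}\ \in P_\gamma .
\]
The first product is over the unordered pairs of distinct clusters of the same
color. The second is over the pairs in which the color of $c$ exceeds the color
of $c'$ by one.

\begin{lem}\label{lem:upper}
We have $\varphi_\gamma(\Gamma_\gamma)\subset\Delta_\gamma P_\gamma$.
\end{lem}

\begin{proof}
Let $g\in\Gamma_\gamma$. The linear factors of $\Delta_\gamma$ are pairwise
coprime, so it suffices to consider one pair of clusters $c,c'$. Put $a=|c|$,
$b=|c'|$ and $w=w_c$. Apply the substitution $\varphi_\gamma$ to all clusters
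except $c'$, and call the variables of $c'$ by the names $v_1,\ldots,v_b$. Let
$G$ be the resulting polynomial. It is symmetric in $v_1,\ldots,v_b$.

Suppose that $c$ and $c'$ have the same color, and that $a\geq b$. Replacing
the parts $a,b$ of $\gamma$ by $a+1,1,\ldots,1$ gives a type
$\delta\succ\gamma$. Hence $G=0$ at $v_1=w$. Now free the $a$ variables of $c$
again. As a function of these variables and $v_1$, we obtain a symmetric
polynomial which vanishes on the diagonal. Its $a+1$ first partial derivatives
are equal on the diagonal, and their sum is zero there. Hence each of them is
zero, and $\partial G/\partial v_1=0$ at $v_1=w$. It follows that
$\prod_i(v_i-w)^2$ divides $G$. Setting $v_i=w_{c'}$ gives the required
exponent $2b$.

Suppose that the colors of $c$ and $c'$ are consecutive, and that $a+b>k$. By
the definition of $K_\lambda$, the polynomial $G$ vanishes when any $k+1-a$ of
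the $v_i$ are equal to $w$. Expand $G$ in the differences $v_i-w$. Each
monomial which occurs omits at most $k-a$ of these differences. Its degree is
therefore at least $b-(k-a)$. Setting $v_i=w_{c'}$ gives the exponent $a+b-k$.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\varphi_\gamma(\Gamma_\gamma\cap L_\lambda)=\Delta_\gamma P_\gamma$.
\end{lem}

\begin{proof}
To a cluster $c$ of size $a$ we attach the set
\[
E_c=\begin{cases}
\{1,\ldots,a\}&\text{if the color of $c$ is even},\\
\{k-a+1,\ldots,k\}&\text{if the color of $c$ is odd}.
\end{cases}
\]
Then
\begin{equation}\label{overlap}
|E_c\cap E_{c'}|=\begin{cases}
\min(|c|,|c'|)&\text{for equal colors},\\
(|c|+|c'|-k)_+&\text{for consecutive colors}.
\end{cases}
\end{equation}
For $1\leq l\leq k$, let $\lambda^{(l)}$ be the sequence of the colors of the
clusters $c$ with $l\in E_c$. The union of the $\lambda^{(l)}$ is $\lambda$.
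Choose $h_l\in C_{\lambda^{(l)}}$, and put
\[
g=(D_{\lambda^{(1)}}h_1)*\cdots*(D_{\lambda^{(k)}}h_k)\in L_\lambda .
\]

Let $\delta$ be any cluster type. A term of $g$ survives the substitution
$\varphi_\delta$ only if the variables of each cluster of $\delta$ belong to
different factors. For each color $j$, such a term defines a matrix of zeros
and ones which records the factors met by each cluster. Its row sums are the
parts of $\delta^j$. Its column sums are, up to order, the parts of the
partition conjugate to $\gamma^j$. Such a matrix exists only if
$\delta^j\leq\gamma^j$, and it is unique if $\delta^j=\gamma^j$
\cite[Ch.~I, (6.6)]{Mac}.

Since the lexicographic order refines the dominance order, it follows that
$g\in\Gamma_\gamma$. It also follows that in the terms which survive
$\varphi_\gamma$, the cluster $c$ meets exactly the factors in $E_c$. There are
$\prod_c|c|!$ such terms, and they become equal. By (\ref{overlap}),
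\[
\varphi_\gamma(g)=\Big(\prod_c|c|!\Big)\,\Delta_\gamma\,
\prod_{l=1}^kh_l(w_c\,;\ l\in E_c).
\]

The span of the last products, as the $h_l$ vary, is a subalgebra of
$P_\gamma$. For every $j$ and $a$, it contains the power sums of the variables
$w_c$ of color $j$ and size at least $a$. Taking differences, we obtain the
power sums of the variables of color $j$ and size exactly $a$. These generate
$P_\gamma$. Together with Lemma \ref{lem:upper}, this proves the assertion.
\end{proof}

\begin{prop}\label{prop:color}
We have $K_\lambda=L_\lambda$. The character of this space is
\[
\sum_N\ \prod_{j\geq0}\prod_{a=1}^k
\frac{q_2^{\,N_{j,a}(N_{j,a}-1+N_{j+1,k+1-a})}}{(q_2)_{N_{j,a}-N_{j,a+1}}},
\]
where $N$ runs over the arrays in Theorem \ref{thm:main} for which
$N_{j,1}+\cdots+N_{j,k}$ is the multiplicity of $j$ in $\lambda$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:upper} and \ref{lem:lower}, the subspace $L_\lambda$ has the
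same graded pieces $\Delta_\gamma P_\gamma$ as $K_\lambda$. Hence the two
spaces are equal. Let $N_{j,a}$ be the number of parts of $\gamma^j$ which are
at least $a$. The character of $P_\gamma$ is
$\prod_{j,a}(q_2)^{-1}_{N_{j,a}-N_{j,a+1}}$. Counting the intersections in
(\ref{overlap}) one element at a time, we find
\[
\deg\Delta_\gamma=\sum_{j\geq0}\sum_{a=1}^k
\big(N_{j,a}(N_{j,a}-1)+N_{j,a}N_{j+1,k+1-a}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the degree in $x$, and order the finitely many $\lambda\in\pi_n$ with this
sum lexicographically. Let $F_\lambda$ consist of the $f\in J^{(k)}_n$ of this
degree such that $f_\mu=0$ for all lexicographically greater $\mu$. By
Proposition \ref{prop:lead}(i), the map $f\mapsto f_\lambda$ embeds the graded
piece of this filtration at $\lambda$ into $K_\lambda$. By Propositions
\ref{prop:lead}(ii) and \ref{prop:color}, it maps $F_\lambda\cap I^{(k)}_n$
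onto $K_\lambda$. Hence $I^{(k)}_n=J^{(k)}_n$ and
\[
\ch J^{(k)}_n=\sum_{\lambda\in\pi_n}q_1^{|\lambda|}\ch K_\lambda .
\]
Proposition \ref{prop:color} now gives (\ref{char}).
\end{proof}

We record the dual form of the theorem. Let
$e(z)=\sum_{a,b\geq0}e_{a,b}x^ay^b$ be a series with commuting indeterminate
coefficients. Let $\psi_l(z)$ and $\psi'_l(z)$ $(1\leq l\leq k)$ be series of
the same form whose coefficients are the generators of an exterior algebra.

\begin{cor}\label{cor:dual}
The quotient of $\C[e_{a,b}]$ by the coefficients of $e(z)^{k+1}$ has the
character $(\ref{char})$. The substitution
$e(z)\mapsto\sum_{l=1}^k\psi_l(z)\psi'_l(z)$ embeds it into the exterior
algebra.
\end{cor}

\begin{proof}
Pair $e_{a_1,b_1}\cdots e_{a_n,b_n}$ with $f\in\Lambda_n$ by taking the
coefficient of $\prod x_i^{a_i}y_i^{b_i}$. This pairing is perfect in each
degree. The annihilator of the ideal in question is $J^{(k)}_n$.

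Substitute into $e(z_1)\cdots e(z_n)$ and take the coefficient of a monomial of
the exterior algebra. Up to sign, the result is zero or a shuffle product of
$k$ products of two determinants of the form $\det(x_i^{a_j}y_i^{b_j})$, and
every such shuffle product occurs. Hence the annihilator of the kernel of the
substitution is $I^{(k)}_n$. Apply Theorem \ref{thm:main}.
\end{proof}

For series in one variable, an embedding of this kind was given by Pogudin
\cite{Po}.

\section{Application to smooth surfaces}

Let $X$ be a smooth affine surface over $\C$. Replacing the polynomial ring by
$\C[X]^{\otimes n}$, we define $\Lambda_n(X)$, $J^{(k)}_n(X)$ and
$I^{(k)}_n(X)$ as before. For $\nu=(\nu_1,\ldots,\nu_k)$ with $\nu_l\geq0$ and
$\sum\nu_l=n$, let $\SG_\nu\subset\SG_n$ be the Young subgroup. Then
\begin{equation}\label{young}
I^{(k)}_n(X)=\operatorname{span}\{\Sym(fg)\ ;\ f,g\text{ are alternating for
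the same }\SG_\nu\},
\end{equation}
where $\Sym=\sum_{w\in\SG_n}w$. In particular $I^{(k)}_n(X)$ is an ideal of
$\Lambda_n(X)$.

\begin{thm}\label{thm:affine}
For every smooth affine surface $X$, we have $I^{(k)}_n(X)=J^{(k)}_n(X)$.
\end{thm}

\begin{proof}
The inclusion (\ref{easy}) holds as before. We check equality at a point
$\xi\in\Sym^nX$. Embed $X$ into an affine space. A general linear projection
$\rho:X\to\C^2$ is \'etale and injective on the finite support of $\xi$. Hence
it is biholomorphic on a neighborhood of this support. The induced map of
symmetric powers identifies the germs at $\xi$ and $\rho(\xi)$, and it
identifies their reduced $(k+1)$-fold diagonals. Therefore $\rho^*J^{(k)}_n$
and $J^{(k)}_n(X)$ generate the same ideal in the completed local ring at
$\xi$. By Theorem \ref{thm:main},
$\rho^*J^{(k)}_n=\rho^*I^{(k)}_n\subset I^{(k)}_n(X)$. The assertion follows by
faithful flatness of the completion.
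\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Polarization identifies the forms of degree $n$ with the symmetric sections of
$(M^{2d})^{\boxtimes n}$ on $S^n$. Up to non-zero constants, the product of
forms becomes the shuffle product, and the minor $\det(s_{i_a}s_{j_b})$ becomes
\[
\det(s_{i_a}(z_b))\,\det(s_{j_a}(z_b)).
\]
The derivatives of order $n-k-1$ of a form $F$ at a point $p$ are the values of
its polarization at $(p,\ldots,p,v_1,\ldots,v_{n-k-1})$. Hence $F$ has
multiplicity at least $n-k$ along $S$ if and only if the corresponding section
vanishes for $z_1=\cdots=z_{k+1}$.

Let $\pi:S^n\to Y=\Sym^nS$ be the quotient map. The bundle $M^{\boxtimes n}$
descends to an ample line bundle $\mathcal O_Y(1)$. Let
$\mathcal J\subset\mathcal O_Y$ be the ideal of the reduced $(k+1)$-fold
diagonal, and let $\mathcal A_\nu$ be the $\SG_\nu$-alternating part of
$\pi_*\mathcal O_{S^n}$. The variety $Y$ is covered by the symmetric powers of
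affine open subsets of $S$. By Theorem \ref{thm:affine} and (\ref{young}), the
map
\[
\bigoplus_\nu\mathcal A_\nu\otimes\mathcal A_\nu\longrightarrow\mathcal J,
\qquad f\otimes g\mapsto\Sym(fg),
\]
is surjective. By Serre's vanishing theorem, it is surjective on global
sections after twisting by $\mathcal O_Y(2d)$, for $d\gg0$. The same theorem,
applied on $Y\times Y$ to the restriction of
$\mathcal A_\nu\boxtimes\mathcal A_\nu$ to the diagonal, shows that
\[
H^0(\mathcal A_\nu(d))\otimes H^0(\mathcal A_\nu(d))\longrightarrow
H^0((\mathcal A_\nu\otimes\mathcal A_\nu)(2d))
\]
is surjective for $d\gg0$. Since
$H^0(\mathcal A_\nu(d))=\bigotimes_l\bigwedge^{\nu_l}H^0(S,M^d)$, the space
$H^0(\mathcal J(2d))$ is spanned by the products of minors of sizes
$\nu_1,\ldots,\nu_k$.
\end{proof}

\section{Application to Koornwinder-Macdonald operators}

Let $n>k$. We work over $\C[[\hbar]]$, with
\[
t=e^{\hbar},\qquad q=e^{-(k+1)\hbar},
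\]
and with generic complex numbers $a,b,c,d$. A bar denotes reduction modulo
$\hbar$. Let $V=\C[[\hbar]][x_1^{\pm1},\ldots,x_n^{\pm1}]$. For $1\leq i<n$,
let $s_i$ exchange $x_i$ and $x_{i+1}$. Let $s_n$ replace $x_n$ by $x_n^{-1}$,
and let $s_0$ replace $x_1$ by $qx_1^{-1}$. The double affine Hecke algebra $H$
is generated by the $x_i^{\pm1}$ and the operators
\begin{align*}
T_0&=-cdq^{-1}+\frac{(1-cx_1^{-1})(1-dx_1^{-1})}{1-qx_1^{-2}}(s_0-1),\\
T_i&=t+\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}}(s_i-1)\qquad(1\leq i<n),\\
T_n&=-ab+\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}(s_n-1).
\end{align*}
We use the following known facts.

The algebra $H$ is free over $\C[[\hbar]]$, with basis $x^\mu T_w$, where $w$
runs over the affine Weyl group \cite{Sa}. The subalgebra $H_f$ generated by
$T_1,\ldots,T_n$ is a Hecke algebra of type $B_n$. Its reduction is semisimple,
so $H_f$ is a product of matrix algebras over $\C[[\hbar]]$. Let $e\in H_f$ be
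the idempotent which projects $V$ onto the symmetric Laurent polynomials of
type $(BC)_n$, and set $U=eHe$.

At $\hbar=0$ we have $T_i=s_i$ for $1\leq i<n$, while $T_0$ and $T_n$ involve
one variable each. Thus $\bar H=H_1^{\otimes n}\rtimes\SG_n$, where $H_1$ is
the algebra of rank one at $q=1$. If $e_1$ is the corresponding idempotent of
$H_1$, then $e_1H_1e_1$ is the coordinate ring of a smooth irreducible affine
cubic surface $X$ \cite{Ob}. Hence $\bar U=\Lambda_n(X)$.

For $r=2$, the wheel condition of \cite{Ka1} on $f\in eV$ is equivalent, by
cyclic symmetry, to
\begin{equation}\label{wheel}
f=0\quad\text{if}\quad x_{i+1}=tx_i\quad(1\leq i\leq k).
\end{equation}
We need its non-symmetric form. Choose $k+1$ entries of the list
\[
x_1,\ \ldots,\ x_n,\ x_n^{-1},\ \ldots,\ x_1^{-1},
\]
using no variable twice. The locus on which each chosen entry is $t$ times the
preceding chosen entry is called a \emph{wheel}. The wheel is \emph{positive}
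if no inverse is chosen. Let $\mathcal W\subset V$ be the ideal of Laurent
polynomials which vanish on all wheels. Then $\mathcal W\cap eV$ is defined by
(\ref{wheel}). The next lemma is due to Kasatani
\cite[Proposition 4.13]{Ka2}. We include the proof because we use it again.

\begin{lem}\label{lem:stable}
The ideal $\mathcal W$ is stable under $H$. The ideal of the positive wheels is
stable under $T_1,\ldots,T_{n-1}$.
\end{lem}

\begin{proof}
Let $1\leq i<n$. If a wheel uses both $x_i$ and $x_{i+1}$ with the same
exponent, then $x_{i+1}=tx_i$ on it, and the coefficient of $s_i-1$ in $T_i$
vanishes. Otherwise $s_i$ carries the wheel to a wheel, and it preserves
positivity. The reflection $s_n$ permutes the wheels. So does $s_0$, since
$t^{k+1}q=1$: it moves an entry from one end of a wheel to the other end. No
denominator vanishes identically on a wheel, and the lemma follows.
\end{proof}

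It follows that $\JJ=\{D\in U\ ;\ D(eV)\subset\mathcal W\}$ is a two-sided
ideal. If $D\in U$ and $\hbar D\in\JJ$, then $D\in\JJ$. Hence $U/\JJ$ is flat
over $\C[[\hbar]]$. To prove Theorem \ref{thm:daha}, we must show that
$\bar\JJ=J^{(k)}_n(X)$.

The quotient of $H_f$ by the relation $T_n=-ab$ is the Hecke algebra of
$\SG_n$. It is a direct factor of $H_f$, whose central idempotent $E$ reduces
to $e_1^{\otimes n}$. For $\nu$ as in Section 5, let $E_\nu$ be the product of
$E$ and the antisymmetrizer in the Hecke algebra of $\SG_\nu$. Then
$\bar E_\nu=e_1^{\otimes n}\varepsilon_\nu$, where $\varepsilon_\nu$ is the
antisymmetrizer of the group $\SG_\nu$.

\begin{lem}\label{lem:idem}
We have $E_\nu V\subset\mathcal W$.
\end{lem}

\begin{proof}
Let $f\in E_\nu V$. The group $\SG_\nu$ divides $\{1,\ldots,n\}$ into $k$
intervals. If $i$ and $i+1$ lie in one interval, then $T_if=-f$, and hence
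$f=0$ for $x_{i+1}=tx_i$. Suppose that $f=0$ for $x_j=tx_i$, where $i<j$ and
$j+1$ lies in the same interval. The equation $T_jf=-f$ then shows that $f=0$
for $x_{j+1}=tx_i$. Thus $f=0$ for $x_j=tx_i$ whenever $i<j$ lie in one
interval. A positive wheel has two successive entries in one interval, so $f$
vanishes on all positive wheels.

Put $\mathcal M=H_ff$. The operator $T_n$ acts on $\mathcal M$ by $-ab$, so
every element of $\mathcal M$ is fixed by $s_n$. By Lemma \ref{lem:stable},
$\mathcal M$ vanishes on the positive wheels. If $\mathcal M$ vanishes on a
wheel $\omega$, then it vanishes on $s_n\omega$. It also vanishes on
$s_i\omega$, for $1\leq i<n$, provided that $\omega$ does not use both $x_i$
and $x_{i+1}$ with the same exponent. Indeed, in that case the coefficient of
$s_i$ in $T_i$ is generically finite and non-zero on $\omega$.

These moves are reversible, and they connect every wheel to a positive one. To
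see this, let $x_j^{-1}$ be the first inverse chosen in the wheel. The moves
$s_j,s_{j+1},\ldots,s_n$, in this order, are allowed, and they reduce the
number of inverses by one. Hence $\mathcal M\subset\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:daha}]
By Lemmas \ref{lem:stable} and \ref{lem:idem}, we have
$eHE_\nu He\subset\JJ$. For $f,g\in\C[X]^{\otimes n}$, the element
$\bar e\,f\bar E_\nu\,g\,\bar e$ of $\bar U$ is a non-zero constant times
$\Sym(\varepsilon_\nu(f)\,\varepsilon_\nu(g))$. By (\ref{young}) and Theorem
\ref{thm:affine}, we obtain $J^{(k)}_n(X)\subset\bar\JJ$.

For the other inclusion, write the action of $D\in U$ on symmetric functions as
$\sum_\mu a_\mu(x)\tau^\mu$, where $\tau_i$ replaces $x_i$ by $qx_i$. Put
$\hbar=0$ and treat the $\tau_i$ as commuting variables. This gives a function
$\sigma_D(x,\tau)$. In rank one, the same construction defines a morphism
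\[
\kappa:\{(x,\tau)\in(\C^\times)^2\ ;\ x^2\neq1\}\longrightarrow X,
\]
and in rank $n$ the function $\sigma_D$ is the pull-back of $\bar D$ by
$\kappa^n$. The morphism $\kappa$ is dominant, because $x+x^{-1}$ and the
symbol of the Askey-Wilson operator are algebraically independent.

Fix a point $x$ with $x_1=\cdots=x_{k+1}$ which is otherwise generic. Let
$D\in\JJ$. Since $D(1)$ satisfies (\ref{wheel}), we have
$\sigma_D(x,1)=0$. Let $P$ be a Laurent polynomial in one variable which is
invariant under inversion, and put $p=\sum_iP(x_i)$. The algebra $\bar U$ is
commutative, so $D'=\hbar^{-1}[D,p]$ belongs to $U$, and therefore to $\JJ$.
Its symbol is
\[
\sigma_{D'}=-(k+1)\sum_{i=1}^nx_iP'(x_i)\,\tau_i\,
\frac{\partial\sigma_D}{\partial\tau_i}.
\]
By interpolation, the vectors $(x_iP'(x_i))_{1\leq i\leq n}$ at our point fill
the subspace $\{v\in\C^n\ ;\ v_1=\cdots=v_{k+1}\}$. Repeating the commutator,
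we see that all derivatives of $\sigma_D(x,\cdot)$ along the subtorus
$\tau_1=\cdots=\tau_{k+1}$ vanish at $\tau=1$. Hence $\sigma_D(x,\cdot)$
vanishes on this subtorus. Since $\kappa$ is dominant, $\bar D$ vanishes on a
dense subset of the locus $z_1=\cdots=z_{k+1}$ in $X^n$. Thus
$\bar D\in J^{(k)}_n(X)$.
\end{proof}

\end{document}
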